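\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem~\ref{t-real}}
\newtheorem*{thmB}{Theorem~\ref{t-int}}
\newtheorem*{thmC}{Theorem~\ref{t-markov}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\H{{\mathbb H}}
\def\E{{\mathbb E}}
\def\S{{\mathbb S}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Geometry of mutation classes of quivers of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Felikson and Tumarkin proved that in rank $3$ the geometric model of a mutation class detects whether the class contains an acyclic quiver. We prove this in every rank. A rank $n$ quiver with real weights which has a non-degenerate realization by reflections in $\S^{n-1}$, $\E^{n-1}$ or $\H^{n-1}$ is mutation-acyclic. An integer quiver is mutation-acyclic if and only if it is realized by linearly independent vectors whose reflections preserve an open convex cone without lines. For real exchange matrices of any size and of rank at most two, we obtain the full dichotomy between reflections and $\pi$-rotations, together with its relation to the Markov constant.
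\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Quiver mutation is the combinatorial operation underlying the cluster algebras of Fomin and Zelevinsky~\cite{FZ}. The best understood mutation classes are the {\em mutation-acyclic} ones, which contain a quiver without oriented cycles; the others are called {\em mutation-cyclic}. By results of Speyer and Thomas~\cite{ST} and Seven~\cite{S2}, an integer mutation-acyclic quiver has a {\em realization by reflections}: its vertices can be represented by vectors so that weights become absolute values of inner products and mutations become partial reflections.

Felikson and Tumarkin~\cite[Theorem~4.5]{FT}, building on~\cite{BBH}, found the complete picture for rank $3$ quivers with real weights. Mutation-acyclic quivers are realized by reflections in $\S^2$, $\E^2$ or $\H^2$. Mutation-cyclic ones are realized by $\pi$-rotations of $\H^2$, and by reflections only in a degenerate way. Thus, in rank $3$, reflections characterize mutation-acyclicity.

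In higher rank, such a converse is known for integer quivers with a positive definite form (Barot, Geiss and Zelevinsky~\cite{BGZ}) or a positive semidefinite form of corank one (Seven~\cite{S1}). These are the quivers of finite and affine type. We extend it to real weights and to hyperbolic geometry.

\begin{thmA}
Let $Q$ be a rank $n$ quiver with real weights. Suppose that $Q$ has a realization by reflections in $\S^{n-1}$, $\E^{n-1}$ or $\H^{n-1}$ which is non-degenerate, i.e.\ its Gram matrix has at least $n-1$ positive eigenvalues. Then $Q$ is mutation-acyclic.
\end{thmA}

The number $n-1$ cannot be lowered for any $n\ge3$. However, acyclic quivers also have forms of other signatures. For integer quivers we cover all signatures by replacing hyperbolic space with an arbitrary properly convex domain.

\begin{thmB}
For a quiver $Q$ with integer weights, the following are equivalent:
\begin{itemize}
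\item[(a)] $Q$ is mutation-acyclic;
\item[(b)] $Q$ is realized by linearly independent real roots of a symmetric Kac--Moody algebra;
\item[(c)] $Q$ is realized by linearly independent vectors of a non-degenerate quadratic space whose reflections preserve a non-empty open convex cone containing no line.
\end{itemize}
\end{thmB}

The existence statements of~\cite[Theorem~4.5]{FT} fail for general quivers of rank $4$, see Examples~\ref{ex-vortex} and~\ref{ex-path}. What makes them true for three vertices is that a skew-symmetric $3\times3$ matrix $B$ has $\rk B\le2$. Under this condition the whole theorem holds for any number of vertices. The $\pi$-rotations now act on the symmetric space of $O(n-2,2)$, and $C(Q)$ is the Markov constant as generalized by Fomin and Neville~\cite{FN}.

\begin{thmC}
Let $Q$ be a quiver of rank $n\ge3$ with real weights and $\rk B\le2$. Then
\begin{itemize}
\item[(1)] if $Q$ is mutation-acyclic, then $C(Q)\ge0$ and $Q$ has a non-degenerate realization by reflections in $\S^{n-1}$, $\E^{n-1}$ or $\H^{n-1}$, according as $C(Q)<4$, $C(Q)=4$ or $C(Q)>4$;
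\item[(2)] if $Q$ is mutation-cyclic, then $C(Q)\le4$ and $Q$ has a realization by $\pi$-rotations;
\item[(3)] $Q$ is realized both by $\pi$-rotations and by reflections in a space of constant curvature (possibly degenerately) exactly when it is mutation-cyclic with $C(Q)=4$.
\end{itemize}
\end{thmC}

The case $n=3$ is the theorem of~\cite{FT}. For every $n$, mutation-acyclicity of these quivers can be read off from the signature of one explicit matrix. Without the condition on $\rk B$ there is no semialgebraic criterion for $n\ge4$~\cite{AHJL}. Integer matrices with $\rk B=2$ were studied by Mandel~\cite{M}, who characterized the acyclic cases using log Calabi--Yau surfaces.

\medskip
\noindent
Here is the plan of the paper. Section~\ref{s-real} interprets realizations as gradings modulo $2$, and Section~\ref{s-wheel} lifts these to integer gradings. This makes the spectral radius of a Coxeter element a mutation invariant. In Section~\ref{s-normal} we find a normal form for an acyclic quiver with one additional vertex. In Section~\ref{s-axis} we prove the first two theorems by showing that, in a counterexample, another choice of the additional vertex always lowers the spectral radius. Section~\ref{s-markov} treats the Markov constant and $\pi$-rotations.

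\section{Realizations via gradings}
\label{s-real}

\subsection{Realizations by reflections}
We identify a {\em quiver} $Q$ of {\em rank} $n$ with a real skew-symmetric $n\times n$ matrix $B=(b_{ij})$, and write $i\to j$ if $b_{ij}>0$. All subquivers are full. The mutation $\mu_k$ adds $b_{ik}b_{kj}$ to $b_{ij}$ for every path $i\to k\to j$ and reverses the arrows at $k$.

Let $v_1,\dots,v_n$ be vectors of a real quadratic space with $(v_i,v_i)=2$. Denote their span by $V$ and their Gram matrix by $A=(a_{ij})$. Put $r_v(u)=u-(u,v)v$, $r_i=r_{v_i}$ and $G=\langle r_1,\dots,r_n\rangle$. The mutation $\mu_k$ replaces $v_i$ by $r_kv_i$ if $i\to k$ or $i=k$, and keeps the other vectors.

\begin{definition}
The vectors form a {\em realization} of $Q$ if the equalities $|a_{ij}|=|b_{ij}|$, $i\ne j$, hold initially and after every sequence of mutations. (In~\cite{FLST} the matrix $A$ is then called a symmetric twin.) A realization by linearly independent vectors is
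\begin{itemize}
\item[-] {\em simplicial} if $A$ has at least $n-1$ positive eigenvalues;
\item[-] {\em convex} if the ambient space is non-degenerate and contains a non-empty $G$-invariant open convex cone $\Omega$ without lines;
\item[-] {\em good} if it is simplicial, or if it is convex and $Q$ has integer weights.
\end{itemize}
\end{definition}

All these properties pass to mutations and to subquivers. Being a realization depends only on $A$ and is not affected by changing signs of the vectors. In the simplicial case $G$ acts on $\S^{n-1}$, $\E^{n-1}$ or $\H^{n-1}$, according as $\det A$ is positive, zero or negative.

\subsection{Gradings}
We use a numerical form of the graded mutation of Amiot and Oppermann~\cite{AO}. Modulo $2$ it encodes the admissible companions of~\cite{S1}, and over $\Z$ it plays the role of the cyclic orderings of~\cite{FN,N}.

A {\em grading} over $\Z$ or $\Z_2=\Z/2\Z$ assigns an element $d(i,j)$ to every ordered pair of adjacent vertices, so that $d(i,j)+d(j,i)=1$. A {\em shift} replaces $d(i,j)$ by $d(i,j)+\varepsilon_i-\varepsilon_j$. A grading is {\em mutable at $k$} if
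\begin{equation}
\label{e-mut}
d(i,j)=d(i,k)+d(k,j)\qquad\text{whenever }i\to k\to j\text{ and }b_{ij}\ne0.
\end{equation}
In that case we define a grading $d'=\mu_k(d)$ of $\mu_k(Q)$ by
$$d'(i,k)=d(i,k)+1\ \text{ if }i\to k,\qquad d'(i,j)=d(i,k)+d(k,j)\ \text{ if }i\to k\to j,$$
with no change on the other pairs of vertices. Then $d'$ is mutable at $k$, and $\mu_k(d')$ is a shift of $d$. We call $d$ {\em stable} if every sequence of mutations can be applied to it.

Let $Z$ be a cycle of the underlying graph with a direction of traversal. Its degree $\deg Z$ is the sum of $d(i,j)$ over its forward arrows $i\to j$, minus the same sum over its backward arrows. Put $\omega(Z)=1$ if all arrows are forward, $\omega(Z)=-1$ if all are backward, and $\omega(Z)=0$ otherwise. A chordless cycle is {\em balanced} if $\deg Z=\omega(Z)$, and a grading is {\em balanced} if all chordless cycles are.

Equation~\eqref{e-mut} says that the triangle $ikj$ is balanced. Since chordless cycles generate the first homology of a graph, a balanced grading is unique up to a shift.

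A vertex of a cycle is {\em transit} if it is neither a source nor a sink of the cycle.

\begin{lemma}
\label{l-cycle}
Let $d$ be mutable at $k$, and let $Z$ be a chordless cycle through $k$.
\begin{itemize}
\item[(a)] If $k$ is not transit, then $Z$ is chordless in $\mu_k(Q)$, with the same $\deg$ and $\omega$.
\item[(b)] If $k$ is transit and $|Z|\ge4$, then $Z\setminus k$ is a chordless cycle in $\mu_k(Q)$, with the same $\deg$ and $\omega$ as $Z$.
\end{itemize}
Consequently, stable gradings are balanced.
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the formulae for $d'$. A chordless cycle without transit vertices acquires one after mutation at a source. So these two operations shrink every chordless cycle to a triangle, where~\eqref{e-mut} applies.
\end{proof}

\begin{lemma}
\label{l-mod2}
The formula $a_{ij}=-(-1)^{d(i,j)}b_{ij}$ is a bijection between Gram matrices of realizations and stable $\Z_2$-gradings.
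\end{lemma}

\begin{proof}
Under $\mu_k$, the entry $a_{ij}$ for a path $i\to k\to j$ becomes $a_{ij}-a_{ik}a_{kj}$. This equals $\pm(b_{ij}+b_{ik}b_{kj})$ precisely when $b_{ij}=0$ or the equality in~\eqref{e-mut} holds. The entries $a_{kj}$ with $k\to j$ change sign, and the remaining ones do not change. This agrees with the rule for $d'$.
\end{proof}

In particular, the Gram matrix of a realization is unique up to signs of the vectors. A chordless cycle carries an odd number of positive $a_{ij}$ if and only if it is oriented.

\subsection{Coxeter polynomial}
Given a $\Z$-grading, let $E$ be the matrix with $E_{ii}=1+t$ and $E_{ij}=-b_{ij}(-t)^{d(i,j)}$, and put $P_Q(t)=\det E$. This is the graded version of the Alexander polynomial of~\cite{FN}.

\begin{lemma}
\label{l-poly}
$P_Q$ is invariant under shifts and mutations of gradings.
\end{lemma}

\begin{proof}
A shift conjugates $E$ by a diagonal matrix. For $\mu_k$, subtract $E_{ik}$ times row $k$ from row $i$, and $t^{-1}E_{ki}$ times column $k$ from column $i$, for all $i\to k$. Then negate row $k$ and column $k$. For $i\to k\to j$, the entries $E_{ik},E_{ki},E_{kj},E_{jk},E_{ij},E_{ji}$ become
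$$tE_{ik},\quad t^{-1}E_{ki},\quad -E_{kj},\quad -E_{jk},\quad E_{ij}-E_{ik}E_{kj},\quad E_{ji}-t^{-1}E_{jk}E_{ki},$$
and entries of other types are preserved. This is the matrix of the mutated graded quiver.
\end{proof}

If $Q$ has a stable $\Z$-grading, let $\lambda(Q)$ be the largest modulus of a root of $P_Q$. It depends only on the mutation class.

We say that a graded quiver is {\em ordered} if $d(i,j)=0$ for $i<j$. Then $a_{ij}=-b_{ij}$ for $i<j$, and $E=U+tU^T$, where $U$ is the upper unitriangular matrix with $U+U^T=A$. The product $r_1\cdots r_n$ has matrix $-U^{-1}U^T$ in the basis $v_1,\dots,v_n$ (see~\cite{H}). Hence $P_Q$ is its characteristic polynomial, $\lambda(Q)$ is its spectral radius, and
\begin{equation}
\label{e-rec}
P_Q(t)=t^nP_Q(1/t),\qquad P_Q(1)=\det A.
\end{equation}

\section{Integer gradings via wheels}
\label{s-wheel}

In an acyclic subquiver we can choose signs so that $a_{ij}=-|b_{ij}|$. A connected acyclic quiver is called {\em spherical}, {\em Euclidean} or {\em indefinite} if this Gram matrix is positive definite, degenerate positive semidefinite or indefinite. In the Euclidean case its kernel is spanned by one vector $\delta$, which has positive coordinates.

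\begin{lemma}
\label{l-eucl}
Let $Q$ be a connected quiver with a good realization. If the vector $\delta$ of a Euclidean subquiver $H$ is orthogonal to $V$, then $V/\R\delta$ is positive definite.
\end{lemma}

\begin{proof}
This is clear in the simplicial case. In the integer case $H$ is an extended Dynkin diagram, and we take $\delta$ to be its primitive null root. For $e\in V$ put
$$T_e(p)=p+(p,\delta)e-\bigl((p,e)+\tfrac12(e,e)(p,\delta)\bigr)\delta.$$
We have $T_eT_{e'}=T_{e+e'}$ and $gT_eg^{-1}=T_{ge}$ for $g\in G$. For $j\in H$ the vector $v_j+\delta$ is a real root of $H$, so $T_{v_j}=r_jr_{v_j+\delta}\in G$. Thus $\{e\mid T_e\in G\}$ is a $G$-invariant group containing $v_j$. With $e$ it contains $e-r_ie=(e,v_i)v_i$. As $Q$ is connected, it contains a non-zero multiple of every rational combination of the $v_i$.

If $V/\R\delta$ is not positive definite, we can therefore find $e\notin\R\delta$ with $T_e\in G$ and $(e,e)\le0$. Take $p\in\Omega$ with $(p,\delta)\ne0$. If $(e,e)=0$, the convex hull of the points $T_{le}(p)$, $l\in\Z$, is a line. If $(e,e)<0$, then $l^{-2}T_{le}(p)$ and $l^{-2}T_{lv_j}(p)$ converge to multiples of $\delta$ of opposite signs, so $p+\R\delta\subset\Omega$. Both are impossible.
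\end{proof}

A {\em wheel} $(Z,k)$ consists of a chordless cycle $Z$, the {\em rim}, and a vertex $k\notin Z$ with at least three, or with two non-adjacent, neighbors on $Z$. The {\em spokes} joining $k$ to $Z$ cut the wheel into chordless cycles called {\em sectors}, which we traverse in the direction of $Z$. For any grading, $\deg Z$ is the sum of the degrees of the sectors. The {\em defect} of the wheel is
$$D=\sum_{S\text{ a sector}}\omega(S)-\omega(Z).$$
If the quiver has a realization, then $D$ is even by Lemmas~\ref{l-cycle} and~\ref{l-mod2}.

Call a sector {\em positive} or {\em negative} according to the sign of $\omega$. Suppose that $D$ is even and non-zero; reversing the traversal, we may assume $D\ge2$. Then some sector is positive, so $\omega(Z)\ge0$, and hence at least two sectors are positive. Positive sectors cannot share a spoke. So such a wheel has at least four spokes.

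\begin{lemma}
\label{l-transport}
Let $Q$ have a realization and a balanced $\Z$-grading $d$. Then a chordless cycle $Z$ of $\mu_k(Q)$ is balanced for $\mu_k(d)$, unless $(Z,k)$ is a wheel of non-zero defect.
\end{lemma}

\begin{proof}
Chordless cycles through $k$ are balanced, by~\eqref{e-mut} and Lemma~\ref{l-cycle} applied to $\mu_k(d)$. This includes sectors, and so settles the case of a wheel.

In the remaining case $k$ has at most two neighbors on $Z$, and they are adjacent. Then $Z$ has the same arrows and degrees in $Q$, unless $\mu_k(Q)$ contains a triangle $i\to k\to j\to i$ whose arrow $j\to i$ lies on $Z$ and is absent or reversed in $Q$. If it is absent, replacing it by the path $j\to k\to i$ of $Q$ gives a chordless cycle with the same $\deg$ and $\omega$.

If it is reversed, traverse this edge from $j$ to $i$. In $Q$ the degree of $Z$ is $0$ or $-1$, and in $\mu_k(Q)$ it is greater by one. So in $\mu_k(Q)$ both $\deg Z$ and $\omega(Z)$ lie in $\{0,1\}$. They have the same parity, because $d\bmod2$ is a shift of a stable grading. Hence they are equal.
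\end{proof}

\begin{lemma}
\label{l-wheel}
In a quiver with a good realization, every wheel has defect zero.
\end{lemma}

\begin{proof}
Otherwise, take a wheel $(Z,k)$ with $D\ge2$ having the fewest vertices in the whole mutation class, and discard all other vertices. We call such wheels {\em minimal}. Choose a $\Z$-grading for which all sectors are balanced. Then $\deg Z-\omega(Z)=D$, and the grading is balanced on every subquiver missing a vertex of $Z$. As $|Z|\ge4$, it is mutable at every vertex.

\medskip\noindent
{\bf Step 1.} {\it Mutate at $x\in Z$, delete $x$ if it is transit, and let $Z'$ be the new rim. If $(Z',k)$ is a wheel, then its defect is $D$.}

By Lemma~\ref{l-cycle}, it suffices to show that each new sector $S$ is balanced. The set $S\cup\{x\}$ misses a vertex of $Z$. Indeed, otherwise $x$ was not deleted and $S$ consists of $k$ and $Z\setminus x$. But one of the four original spokes ends neither at $x$ nor next to $x$, and it would be a chord of $S$. So the grading of $S\cup\{x\}$ was balanced before the mutation. Since $x$ has at most three neighbors, Lemma~\ref{l-transport} applies.

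\medskip\noindent
{\bf Step 2.} {\it Suppose that $Z$ has a transit vertex. Then there are exactly four spokes, and every transit vertex carries one. They belong to two positive triangles, there are no negative sectors, and $\omega(Z)=0$.}

For a transit $x$, Step 1 and minimality show that at most two spokes survive. The operation affects only the spoke at $x$ and, if that spoke exists, one neighboring spoke. So $x$ carries a spoke, the neighboring one cancels, and there were four in all. The rest follows from $D\ge2$, since an inner vertex of a positive sector would be transit.

For a positive triangle $k\to j\to i\to k$, the cancellation means that
\begin{equation}
\label{e-cancel}
b_{kj}=b_{ji}b_{ik}\ \text{ if $i$ is transit},\qquad b_{ik}=b_{kj}b_{ji}\ \text{ if $j$ is transit}.
\end{equation}

\medskip\noindent
{\bf Step 3.} {\it We may assume that the rim consists of $x_0\to x_1\to x_2\to x_3\to x_4$ and $x_0\to x_4$, all of weight $1$, and that the spokes are $k\to x_0$, $x_1\to k$ of weight $p$ and $k\to x_2$, $x_3\to k$ of weight $q$, where $p\le q$.}

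A mutation at a source of $Z$ destroys no spoke directed away from $k$. The ends of such spokes in two positive sectors are non-adjacent, so the result is a wheel. It is minimal by Step 1. The same holds for sinks.

These mutations interchange consecutive forward and backward arrows of $Z$. We can first create a transit vertex, so $\omega(Z)=0$, and then arrange $Z$ as one forward and one backward path. By Step 2, every transit vertex lies on a forward arrow. So the rim consists of $x_0\to\dots\to x_r$ and the single arrow $x_0\to x_r$.

Let $e_a$ be the arrow $x_{a-1}\to x_a$. Since $x_1,\dots,x_{r-1}$ carry spokes, the triangles lie on $e_a$ and $e_{a+2}$ with $a\le2$ and $r\le a+3$. The other two sectors are not negative, so $r\ge4$.

Now mutate at $x_0$ and renumber the rim starting from $x_1$. If $a=2$, this gives $a=1$; hence $r=4$. If $a=1$, it creates a positive triangle on $x_4\to x_0$ and gives $a=2$. Whenever $a=2$, both ends of $e_2$ are transit, so $e_2$ has weight $1$ by~\eqref{e-cancel}. Two steps rotate the numbering by two, so all five weights of the rim equal $1$. By~\eqref{e-cancel}, the two spokes of each triangle have equal weights. Two steps also interchange the triangles, so we may assume $p\le q$.

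\medskip\noindent
{\bf Step 4.} {\it We have $p\ge1$.}

Suppose that $p<1$ and mutate at $k$. The arrows $x_0\to x_1\to x_2$ persist, an arrow $x_3\to x_0$ of weight $pq$ appears, and $b_{x_2x_3}=1-q^2$. If $q\ne1$, the wheel with center $k$ and rim $x_0x_1x_2x_3$ has defect $1$.

If $q=1$, mutate further at $x_3$. This cancels $x_0\to k$ and leaves a chordless cycle $k\to x_4\leftarrow x_0\to x_1\leftarrow k$, joined to $x_3$ by $x_3\to k$, $x_4\to x_3$ and $x_0\to x_3$. Exactly one sector of this wheel is oriented, and the rim is not. In both cases a defect is odd, which is impossible.

\medskip
Finally, choose signs so that the inner products along the rim equal $-1$. By the parity rule for the sectors, we may assume that the products of $v_k$ with $v_{x_0},\dots,v_{x_4}$ are $p,-p,-q,q,0$. The rim is Euclidean and $\delta=\sum v_{x_i}$ is orthogonal to $V$. But $v_k+v_{x_1}+v_{x_2}$ has square $4-2p-2q\le0$. This contradicts Lemma~\ref{l-eucl}.
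\end{proof}

We need a theorem of Truemper~\cite{T,CGK}: {\it prescribed parities of the chordless cycles of a graph are induced by a labeling of its edges by $\Z_2$, provided that this holds for every induced wheel and every induced three-path configuration.} Here $K_4$ counts as a wheel. A three-path configuration consists of three paths joining two vertices (a theta), a vertex and a triangle (a pyramid), or two disjoint triangles (a prism), any two of the paths inducing a chordless cycle. Each of these graphs is planar, and its chordless cycles are its faces.

\begin{prop}
\label{p-grading}
If $Q$ has a good realization and $Q\setminus k$ is acyclic for some $k$, then $Q$ has a stable $\Z$-grading.
\end{prop}

\begin{proof}
By Lemmas~\ref{l-transport} and~\ref{l-wheel}, it suffices to find a balanced $\Z$-grading. Let $\Lambda$ be the lattice of integer relations among chordless cycles. These cycles generate a direct summand of the group of $1$-chains. So we only need to show that $\omega$ vanishes on $\Lambda$.

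Each induced wheel or three-path configuration gives a relation, the sum of its coherently traversed faces. Let $\Lambda_0\subset\Lambda$ be generated by these relations. A homomorphism $\Lambda\to\Z_2$ extends to a prescription of parities, so by Truemper's theorem it is zero if it vanishes on $\Lambda_0$. Hence $\Lambda/\Lambda_0$ is finite, and it suffices to check the generators of $\Lambda_0$.

For wheels this is Lemma~\ref{l-wheel}. In a three-path configuration the sum of $\omega$ over the faces is even, and two faces with a common edge cannot have the same non-zero $\omega$. The only faces without a common edge are the two triangles of a prism. They cannot both be oriented, since every oriented cycle contains $k$. So the sum is zero.
\end{proof}

\section{Acyclic quivers with one additional vertex}
\label{s-normal}

In this section $Q$ has a stable $\Z$-grading and $Q\setminus k$ is acyclic. Let $H$ be a component of $Q\setminus k$. Number its vertices $1,\dots,m$ increasingly along the arrows, and put $w_{ij}=|b_{ij}|$.

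\subsection{Construction}
After a shift, all arrows of $H$ have degree $0$. For $j\in H$ put $b_j=b_{kj}$, and if $b_j\ne0$ call $L_j=d(k,j)$ the {\em level} of $j$. Mutate at a source $s$ of $H$, and shift at $s$ to restore the degrees in $H$. This does not affect the other components. It negates $b_s$, and the only other changes of the numbers $b_j$, $L_j$ are as follows:
\begin{itemize}
\item[-] if $b_s<0$, then $L_s$ drops by $1$;
\item[-] if $b_s>0$, then $w_{sj}b_s$ is added to $b_j$ for each neighbor $j$ of $s$ in $H$. Moreover, $L_j=L_s$ both before and after the mutation, whenever $L_j$ is defined.
\end{itemize}

An {\em event} is a pair $z=(s,l)$ with $s\in H$, $l\in\Z$. Order the events partially by $(s,l)<(s,l+1)$ and by $(i,l)<(j,l)<(i,l+1)$ for $i\to j$. A {\em slice} is a non-empty proper order ideal. As $H$ is connected, any two slices differ by finitely many events.

Attach $Q$ to the slice $\{l<0\}$. Adding an event $z=(s,l)$ to a slice means mutating at the source $s$, and removing it is the inverse operation. Mutations at non-adjacent vertices commute; they do so on levels as well, by uniqueness of balanced gradings. So every slice carries a well-defined graded quiver.

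Let $f(z)$ be the value of $b_s$ just before $z$ is added. If $f(z)\ne0$, let $\eta(z)$ be the mean of the levels of $s$ just before and just after. It is an integer if $f(z)>0$, and lies in $\Z+\frac12$ if $f(z)<0$. The rules above give
\begin{equation}
\label{e-mesh}
f(s,l)+f(s,l+1)=\sum_{j>s}w_{sj}f(j,l)_++\sum_{j<s}w_{sj}f(j,l+1)_+,
\end{equation}
where $a_+=\max(a,0)$. Thus $f$ is cluster-additive in the sense of Ringel~\cite{R2}.

\begin{lemma}
\label{l-mono}
If $z<z'$ and $f(z),f(z')\ne0$, then $\eta(z)\ge\eta(z')$.
\end{lemma}

\begin{proof}
We may assume that $f$ vanishes strictly between $z$ and $z'$. Let $s,s'$ be the vertices of $z,z'$, and work in the slice $\{y\mid y<z'\}$. There $s'$ is a source of $H$ and $b_{s'}=f(z')$. Also $b_s=-f(z)$, the level of $s$ is the same as just after $z$, and $b_j=0$ at the vertices of all events strictly between $z$ and $z'$.

Put $\sigma_j=L_j$ if $b_j>0$, and $\sigma_j=L_j-1$ if $b_j<0$. Then
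$$\eta(z)=\begin{cases}\sigma_s+1,&f(z)>0,\\ \sigma_s+\frac12,&f(z)<0,\end{cases}\qquad
\eta(z')=\begin{cases}\sigma_{s'},&f(z')>0,\\ \sigma_{s'}+\frac12,&f(z')<0.\end{cases}$$
So we are done if $\sigma_s=\sigma_{s'}$, and in particular if $s=s'$.

Otherwise, take a shortest path from $s'$ to $s$ through vertices of the intermediate events. With $k$ it forms a chordless cycle $k,s',\dots,s$ of degree $\sigma_{s'}-\sigma_s\ne0$. This cycle is balanced, hence oriented. Since $s'$ is a source of $H$, it is $k\to s'\to\dots\to s\to k$. Then $f(z),f(z')>0$ and $\sigma_{s'}=\sigma_s+1$, so $\eta(z)=\eta(z')$.
\end{proof}

We call $H$ {\em regular} if $f$ is non-negative and not identically zero.

\begin{lemma}
\label{l-normal}
If $H$ is not regular, then in some slice $b_j\le0$ for all $j\in H$. If $H$ is regular, then all levels in all slices coincide.
\end{lemma}

\begin{proof}
If $f\equiv0$, then all $b_j$ vanish. Suppose that $f(z_0)<0$, and put $\theta=\eta(z_0)\notin\Z$. Let $I$ be the ideal generated by the events with $\eta>\theta$. By~\eqref{e-mesh}, the event preceding $z_0$ at the same vertex has $f>0$, so $I\ne\emptyset$ by Lemma~\ref{l-mono}. The same lemma shows that an event with $f\ne0$ lies in $I$ if and only if $\eta>\theta$. In particular, $z_0\notin I$ and $I$ is a slice.

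Suppose that $b_j>0$ in $I$. Until the next event at $j$, the number $b_j$ can only grow and $L_j$ is constant. Hence $L_j\le\theta$. On the other hand, the last change of $b_j$ was made by some $y\in I$. Either $y$ is an event with $f>0$ at a neighbor of $j$, and $L_j=\eta(y)>\theta$. Or it is an event with $f<0$ at $j$, and $L_j=\eta(y)-\frac12\ge\theta+\frac12$. This is a contradiction.

Now let $H$ be regular. If $b_j>0$ in a slice, the next event at $j$ has $f>0$ and $\eta=L_j$. If $b_j<0$, then $b_j$ must change before the next event at $j$, and the first event changing it has $f>0$ and $\eta=L_j$. After any event with $f>0$, its vertex has $b_j<0$ and the same level. So every level that occurs is a value of $\eta$ at arbitrarily late events. By Lemma~\ref{l-mono}, there is only one such level.
\end{proof}

Take the slice given by Lemma~\ref{l-normal} for each non-regular component $H$; then $H\cup k$ is acyclic. Shifting each component as a whole, we obtain $d(j,k)=0$ for all neighbors $j$ of $k$. We call the result a {\em normal form}. It is ordered, with $k$ last, and it stays so in all slices of its regular components. If there are no regular components, it is acyclic.

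\subsection{Regular components}
Let $Q$ be in normal form, realized by linearly independent vectors as in Lemma~\ref{l-mod2}, and let $H$ be regular. Let $V_H$ be the span of $v_1,\dots,v_m$, and put
$$c=r_1\cdots r_m,\qquad u_z=c^lr_1\cdots r_{s-1},\qquad \beta_z=u_zv_s\qquad\text{for }z=(s,l).$$
The vectors $\beta_{s,0}$ form a basis of $V_H$. Expanding the products of reflections gives
\begin{gather}
x-c^{-1}x=\sum_{s}(x,\beta_{s,0})v_s,\label{e-coord}\\
\beta_{s,l}+\beta_{s,l+1}=\sum_{j>s}w_{sj}\beta_{j,l}+\sum_{j<s}w_{sj}\beta_{j,l+1}.\label{e-add}
\end{gather}

In every slice we have $a_{jk}=b_j$. Since $f\ge0$, a mutation at a source $s$ changes these numbers exactly as replacing $v_k$ by $r_sv_k$ does. Perform the events in the order $\dots,(1,l),\dots,(m,l),(1,l+1),\dots$, and let $Q_z$ be the quiver just before $z=(s,l)$. Then $Q_z$ is realized by $u_z^{-1}v_k$ and the vectors $v_j$, $j\ne k$. In particular,
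$$f(z)=(v_k,\beta_z).$$

Let $c'$ be the ordered product of the reflections of the other components of $Q\setminus k$; it fixes $V_H$ pointwise. The order of $Q_z$ begins with $s,\dots,m,1,\dots,s-1$, so the product of its reflections is $u_z^{-1}(cc'r_k)u_z$. Writing $\rho$ for the spectral radius, we obtain
\begin{equation}
\label{e-rho}
\lambda(Q)=\rho(cc'r_k),\qquad \lambda(Q_z\setminus s)=\rho(r_{\beta_z}cc'r_k),\qquad \lambda(Q\setminus k)\ge\rho(c).
\end{equation}

\begin{lemma}
\label{l-type}
A regular component is not spherical. If it is Euclidean, then $(v_k,\delta)=0$.
\end{lemma}

\begin{proof}
By~\eqref{e-coord}, $v_k-c^{-T}v_k=\sum_{0\le l<T}\sum_sf(s,l)v_s$. If $H$ is spherical, then $c$ lies in a compact group, so the left side tends to zero along a sequence $T\to\infty$. As $f\ge0$, all $f(s,0)$ vanish. Then $v_k\perp V_H$ and $f\equiv0$, a contradiction.

Let $H$ be Euclidean. By~\eqref{e-coord}, the fixed space of $c$ in $V_H$ is $\R\delta$. By~\eqref{e-rec}, the eigenvalue $1$ has even multiplicity. So the powers of $c$ are unbounded on $V_H$, while they are orthogonal on $V_H/\R\delta$. Hence $c^lx=l\,\partial(x)\delta+O(1)$ for a non-zero linear function $\partial$ on $V_H$. Choose $s$ with $\partial(\beta_{s,0})\ne0$. Since $f(s,l)\ge0$ for all $l\in\Z$, we get $(v_k,\delta)=0$.
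\end{proof}

\section{Mutation-acyclicity via Coxeter elements}
\label{s-axis}

\subsection{The axis}
We keep the notation of the previous section. Assume that the realization is good and that the regular component $H$ is indefinite. We use two known results.
\begin{itemize}
\item[-] If a linear map preserves a closed convex cone with non-empty interior and no lines, then the cone contains an eigenvector for the spectral radius~\cite{B}.
\item[-] For a connected indefinite acyclic quiver with integer weights, $\rho(c)$ is a simple eigenvalue of $c$, and all other eigenvalues have smaller modulus~\cite{R1}.
\end{itemize}
For integer quivers, the eigenvectors in the next lemma go back to de la Pe\~na and Takane~\cite{PT}.

\begin{lemma}
\label{l-axis}
The number $\lambda=\rho(c)$ is a simple eigenvalue of $c$, greater than $1$ and than the moduli of the other eigenvalues. There are isotropic vectors $x^\pm\in V_H$ with positive coordinates such that
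$$cx^\pm=\lambda^{\pm1}x^\pm,\qquad(x^+,x^-)<0,\qquad(v_k,x^+)\ge0\ge(v_k,x^-).$$
If $Q$ has integer weights, the last two inequalities are strict.
\end{lemma}

\begin{proof}
Let $U=I-N$ be the unitriangular matrix of $H$. For $t>0$ the matrix $N+tN^T$ is non-negative and irreducible. The function $\psi(t)=1+t-\rho(N+tN^T)$ is negative at $t=1$, since $H$ is indefinite. It is positive for large $t$, since $N^T$ is nilpotent.

Let $t>1$ be any zero of $\psi$, and let $y,y'$ be the positive right and left eigenvectors of $N+tN^T$. Then $(U+tU^T)y=0=(U^T+tU)y'$, so $y$ and $y'$ are not proportional. Put $\alpha_1=y'^TNy$, $\alpha_2=y'^TN^Ty$ and $\gamma_i=y'_i/y_i$. For the matrix $M_{ij}=y'_i(N+tN^T)_{ij}y_j$, the $i$-th row and $i$-th column have equal sums. Therefore
$$\alpha_2+t\alpha_1=\sum M_{ij}\frac{\gamma_j}{\gamma_i}>\sum M_{ij}\Bigl(1+\log\frac{\gamma_j}{\gamma_i}\Bigr)=\alpha_1+t\alpha_2=(1+t)y'^Ty.$$
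So $\alpha_1>\alpha_2$, and $y'^TU^Ty=y'^Ty-\alpha_2>0$. This says that $\psi'(t)>0$. Hence $\psi$ has exactly one zero $\lambda\ge1$, and $P_H$ has no real roots beyond it.

Let $x^+,x^-$ have coordinates $y',y$ for $t=\lambda$. Then $cx^\pm=\lambda^{\pm1}x^\pm$, so they are isotropic, and $(x^+,x^-)=(1-\lambda)y'^TU^Ty<0$. In the simplicial case their orthogonal complement in $V_H$ is positive definite, which proves the first assertion. In the integer case it follows from~\cite{R1}.

By~\eqref{e-coord},
\begin{equation}
\label{e-signs}
(x^+,\beta_{s,l})=\lambda^{-l}(1-\lambda^{-1})y'_s>0,\qquad(x^-,\beta_{s,l})=\lambda^l(1-\lambda)y_s<0.
\end{equation}
As $l\to\infty$, we have $\lambda^{-l}c^{\pm l}x\to\frac{(x,x^\mp)}{(x^+,x^-)}x^\pm$. So $\lambda^{-l}f(s,\pm l)$ tends to a positive multiple of $\pm(v_k,x^\pm)$, which gives the weak inequalities.

Let the weights be integers. The vectors $f_l=(f(s,l))_s$ are non-negative, non-zero and integral. By~\eqref{e-mesh}, $f_{l+1}=\Phi f_l$ with $\Phi=-(U^T)^{-1}U$. So the spectral radius $t$ of $\Phi$ on the span of $f_0,f_1,\dots$ is at least $1$. The closed cone spanned by these vectors contains an eigenvector $\varphi\ge0$ for $t$. Then $(U+tU^T)\varphi=0$, so $\psi(t)=0$ and $t=\lambda$. Hence $\lambda^{-l}f_l$ does not tend to zero, and $(v_k,x^+)\ne0$. The same argument for $\Phi^{-1}$ gives $(v_k,x^-)\ne0$.
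\end{proof}

The {\em axis} of $c$ is the set of vectors $ax^++a'x^-$ with $a,a'>0$.

\begin{lemma}
\label{l-cross}
For every $x$ on the axis there is an event $z$ with
$$-(x,\beta_z)(cx,\beta_z)\ge\frac{(x,x)-(x,cx)}{m}>0.$$
\end{lemma}

\begin{proof}
The numerator equals $aa'(2-\lambda-\lambda^{-1})(x^+,x^-)>0$. Put $h(z)=-(x,\beta_z)$. By~\eqref{e-signs}, $h(s,l)$ increases from $-\infty$ to $\infty$ with $l$.

Evaluate the form $q(\varphi)=\varphi^TU\varphi$ on the vector $(h(s,l)_+)_s$. For $l\ll0$ we get $0$. For $l\gg0$ we get, by~\eqref{e-coord}, half the square of $c^{-l}(x-c^{-1}x)$, that is, $(x,x)-(x,cx)$.

Pass from $l$ to $l+1$ one coordinate at a time, in the order $s=1,\dots,m$. Write $h_0=h(s,l)$ and $h_1=h(s,l+1)$. The corresponding step increases $q$ by
$$\bigl((h_1)_+-(h_0)_+\bigr)\Bigl((h_0)_++(h_1)_+-\sum_{j>s}w_{sj}h(j,l)_+-\sum_{j<s}w_{sj}h(j,l+1)_+\Bigr).$$
By~\eqref{e-add}, the two sums add up to at least $h_0+h_1$. So the increment is non-positive unless $h_0<0<h_1$, and then it is at most $-h_0h_1$. This happens at most once for each $s$. Since $h_0h_1=(cx,\beta_{s,l+1})(x,\beta_{s,l+1})$, the lemma follows.
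\end{proof}

\subsection{Descent}

\begin{lemma}
\label{l-hyp}
Let $A$ have signature $(n-1,1)$, and put $\kappa(R)=\cosh\log\lambda(R)-1$ for a graded quiver $R$. Then $\kappa(Q\setminus k)\ge\kappa(Q)>0$, and there is an event $z=(s,l)$ with
$$\kappa(Q_z\setminus s)\le\bigl(1-\tfrac1n\bigr)\kappa(Q\setminus k).$$
\end{lemma}

\begin{proof}
Since $P_Q(1)=\det A<0$, we have $\lambda(Q)>1$. Recall that an isometry $g$ of $\H^{n-1}$ moves every point by at least $\log\rho(g)$.

The points $x$ of the axis with $(x,x)=-1$ form a geodesic. It is fixed pointwise by $c'$ and translated by $c$ through the distance $\log\lambda$. By Lemma~\ref{l-axis}, it contains points $x$ which $r_k$ moves by less than any given $\varepsilon>0$. So~\eqref{e-rho} gives $\lambda(Q)\le\lambda\le\lambda(Q\setminus k)$.

For such $x$, take $z$ from Lemma~\ref{l-cross}. The hyperbolic cosine of the distance from $x$ to $r_{\beta_z}cx$ is
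$$-(x,cx)+(x,\beta_z)(cx,\beta_z)\le1+\bigl(1-\tfrac1m\bigr)\kappa(H).$$
The point $r_{\beta_z}cc'r_kx$ is within $\varepsilon$ of $r_{\beta_z}cx$. Since $m<n$, the assertion follows from~\eqref{e-rho} for small $\varepsilon$.
\end{proof}

\begin{lemma}
\label{l-conv}
Let $Q$ be connected with integer weights, and let the realization be convex. Then $\lambda(Q_z\setminus s)<\lambda(Q\setminus k)$ for some event $z=(s,l)$.
\end{lemma}

\begin{proof}
For $p\in\Omega$, the limits $\frac{(p,x^\mp)}{(x^+,x^-)}x^\pm$ of $\lambda^{-l}c^{\pm l}p$ lie in $\overline\Omega$. Replacing $\Omega$ by $-\Omega$ if necessary, we get $x^+\in\overline\Omega$ and $(\,\cdot\,,x^-)\le0$ on $\overline\Omega$. One of $\pm x^-$ lies in $\overline\Omega$ too. It must be $x^-$, because $(r_1x^-,x^-)=-(x^-,v_1)^2<0$.

Put $K=\overline\Omega\cap V$. By Lemma~\ref{l-axis}, we can scale $x^\pm$ so that $x=x^++x^-$ is orthogonal to $v_k$. All points of the axis generate the same face
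$$F=\{y\in K\mid ax-y\in K\text{ for some }a>0\}$$
of $K$. So $F$ is preserved by every element of $G$ fixing a point of the axis. This includes $r_k$, the reflections of the other components and, by~\eqref{e-signs}, all $r_{\beta_z}$. These generate $G$. The span of $F$ is thus $G$-invariant and contains $x^+$. It therefore contains $v_1$, and equals $V$ since $Q$ is connected. Hence $x$ is an interior point of $K$ in $V$.

Take $z$ from Lemma~\ref{l-cross}, and put $\beta=\beta_z$, $g=r_\beta cc'r_k$. The mirror of $\beta$ separates $x$ from $cx$, so it contains $\alpha x^++\alpha^{-1}x^-$ for some $1<\alpha<\lambda$. It follows that
\begin{equation}
\label{e-g}
gx=r_\beta cx=\lambda x-\lambda(1-\alpha^{-2})x^--(\lambda\alpha^{-2}-\lambda^{-1})r_\beta x^-,
\end{equation}
where both expressions in parentheses are positive. Choose a non-zero linear function $\xi$ on $V$, non-negative on $K$, with $\xi\circ g=\rho(g)\xi$. Since $\xi(x)>0$, equation~\eqref{e-g} gives $\rho(g)\le\lambda$.

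Suppose that $\rho(g)=\lambda$. Then $\xi(x^-)=\xi(r_\beta x^-)=0$, so $\xi(\beta)=0$. Thus $\xi'=\xi\circ cc'$ satisfies $\xi'\circ r_k=\lambda\xi$. Both $\xi'(x^-)$ and $\xi'(r_kx^-)$ vanish, and $(v_k,x^-)\ne0$. So $\xi'(v_k)=0$ and $\xi'=\lambda\xi$. On $V_H$ this reads $\xi\circ c=\lambda\xi$. As $\lambda$ is simple and $\xi(x^+)>0$, the restriction of $\xi$ to $V_H$ is a non-zero multiple of $(\,\cdot\,,x^-)$. This contradicts $\xi(\beta)=0$. Hence $\rho(g)<\lambda$, and~\eqref{e-rho} completes the proof.
\end{proof}

\begin{prop}
\label{p-good}
A quiver with a good realization is mutation-acyclic.
\end{prop}

\begin{proof}
Let $Q$ be a counterexample of the smallest rank $n$; it is connected. Take any quiver $R$ in its class and any vertex $k$. By minimality, mutations away from $k$ make $R\setminus k$ acyclic. In particular, the class has a stable $\Z$-grading by Proposition~\ref{p-grading}. Further mutations away from $k$ give a normal form, which must have a regular component $H$. None of these mutations changes $\lambda(R\setminus k)$.

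If $A$ is positive semidefinite of corank at most one, choose $k$ so that the Gram matrix of $R\setminus k$ is positive definite. Then $H$ is spherical, contrary to Lemma~\ref{l-type}. So $A$ is not of this kind, and Lemmas~\ref{l-type} and~\ref{l-eucl} show that $H$ is indefinite for every choice of $(R,k)$.

In the simplicial case, $A$ now has signature $(n-1,1)$. By Lemma~\ref{l-hyp}, the infimum of $\kappa(R\setminus k)$ over all pairs $(R,k)$ is positive, and is at most $1-1/n$ times itself. This is absurd.

In the integer convex case, Lemma~\ref{l-conv} yields an infinite strictly decreasing sequence of numbers $\lambda(R\setminus k)$. But only finitely many monic integer polynomials of degree $n-1$ have all their roots in a given disc.
\end{proof}

\begin{theorem}
\label{t-real}
Let $Q$ be a rank $n$ quiver with real weights. If $Q$ has a realization whose Gram matrix has at least $n-1$ positive eigenvalues, then $Q$ is mutation-acyclic.
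\end{theorem}

\begin{proof}
A basis with this Gram matrix is a simplicial realization, so Proposition~\ref{p-good} applies.
\end{proof}

\begin{theorem}
\label{t-int}
For a quiver $Q$ with integer weights, the following are equivalent:
\begin{itemize}
\item[(a)] $Q$ is mutation-acyclic;
\item[(b)] $Q$ is realized by linearly independent real roots of a symmetric Kac--Moody algebra;
\item[(c)] $Q$ has a convex realization.
\end{itemize}
\end{theorem}

\begin{proof}
By~\cite{ST,S2}, an acyclic integer quiver is realized by the simple roots of the Cartan matrix with off-diagonal entries $-|b_{ij}|$. Mutations turn them into linearly independent real roots. So (a) implies (b).

Assume (b). The simple roots are linearly independent vectors of a non-degenerate quadratic space $\mathfrak h^*$; let $K_+$ be the cone they span. Take a small open ball $O$ in the dominant chamber. Its orbit under the Weyl group lies in $O-K_+$. So the convex hull $\Omega_1$ of this orbit is open, invariant and contains no line. The cone over $\Omega_1\times\{1\}$ in the orthogonal sum $\mathfrak h^*\oplus\R$ gives (c).

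Finally, (c) implies (a) by Proposition~\ref{p-good}.
\end{proof}

\begin{remark}
The oriented triangle with weights $(2,2,2)$, together with $n-3$ isolated vertices, is mutation-cyclic and has a realization with $n-2$ positive eigenvalues. So Theorem~\ref{t-real} is sharp. We do not know whether (c) implies (a) for non-integer weights outside the signatures covered by Theorem~\ref{t-real}.
\end{remark}

\section{Markov constant and $\pi$-rotations in higher rank}
\label{s-markov}

\subsection{Construction}
Let $n\ge3$, and let $\mathcal D_n$ be the symmetric space of negative definite planes in a quadratic space of signature $(n-2,2)$. If $(v,v)=2$, then $r_v$ acts on $\mathcal D_n$ as an isometric involution. Its fixed set consists of the planes in $v^\perp$ and has codimension two. So $r_v$ is a rotation by $\pi$.

\begin{definition}
A {\em realization by $\pi$-rotations} of a rank $n$ quiver is a realization by vectors, possibly linearly dependent, of a space of signature $(n-2,2)$.
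\end{definition}

We have $\mathcal D_3=\H^2$. Negating the form, we recover the definition of~\cite{FT}, up to signs of the vectors.

Now let $\rk B\le2$, so that $b_{ij}=\det(w_i,w_j)$ for some vectors $w_i\in\R^2$. Choose real arguments $\varphi_i$ of these vectors, arbitrarily if $w_i=0$. For adjacent $i,j$ define $d(i,j)\in\Z$ by
$$\theta_{ij}:=\varphi_j-\varphi_i+2\pi d(i,j)\in(0,2\pi).$$

\begin{lemma}
\label{l-plane}
The grading $d$ is stable, so $Q$ has a realization. Its Gram matrix has at least $n-2$ positive eigenvalues, and at least $n-1$ if $Q$ is mutation-acyclic.
\end{lemma}

\begin{proof}
We have $i\to j$ exactly when $\theta_{ij}<\pi$. So $\theta_{ik}+\theta_{kj}\in(0,2\pi)$ for $i\to k\to j$, which gives~\eqref{e-mut}.

The quiver $\mu_k(Q)$ is obtained by replacing $w_i$ with $w_i+b_{ik}w_k$ for $i\to k$, and $w_k$ with $-w_k$. The first operation is a shear of an open half-plane. Let the arguments $\varphi_i$ follow this shear continuously, and then replace $\varphi_k$ by $\varphi_k-\pi$. The new arguments define $\mu_k(d)$. So $d$ is stable, and Lemma~\ref{l-mod2} gives a realization.

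Number the vertices so that $0\le\varphi_1\le\dots\le\varphi_n<2\pi$. Then $Q$ is ordered, and
$$x^TAx=2\sum_ix_i^2-\sum_{i,j}x_ix_j|w_i||w_j|\sin|\varphi_i-\varphi_j|.$$
Each matrix $(\cos\nu(\varphi_i-\varphi_j))_{i,j}$ is positive semidefinite of rank at most two. In the Fourier expansion
$$\sin|\theta|=\frac2\pi\sum_{\nu=\frac12,\frac32,\dots}\frac{\cos\nu\theta}{1-\nu^2}\qquad(|\theta|\le2\pi)$$
only the first coefficient is positive. So $A$ is positive definite on a subspace of codimension at most two.

If $Q$ is acyclic, then all $w_i$ lie in a closed half-plane, since otherwise every non-isolated vertex would have an outgoing arrow. We may then assume $\varphi_n\le\pi$ and use
$$\sin|\theta|=\frac2\pi-\frac4\pi\sum_{\nu=1}^\infty\frac{\cos2\nu\theta}{4\nu^2-1}\qquad(|\theta|\le\pi).$$
The only positive term now has rank one. Since mutations preserve the signature, the lemma follows.
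\end{proof}

With this numbering, $U+tU^T=(1+t)U+tB$, so $P_Q$ is divisible by $(1+t)^{n-2}$. In view of~\eqref{e-rec}, we can define the {\em Markov constant} by
$$P_Q(t)=(1+t)^{n-2}\bigl(t^2-(C(Q)-2)t+1\bigr).$$
It is a mutation invariant by Lemma~\ref{l-poly}. Comparing traces and setting $t=1$, we get
\begin{equation}
\label{e-markov}
C(Q)=\sum_{r\ge2}\ \sum_{i_1<\dots<i_r}b_{i_1i_2}\cdots b_{i_{r-1}i_r}\,b_{i_1i_r},\qquad\det A=2^{n-2}(4-C(Q)).
\end{equation}
This is the Markov invariant of~\cite{FN} for the cyclic order of the vectors $w_i$. For an oriented triangle with weights $p,q,r$ it equals $p^2+q^2+r^2-pqr$.

\subsection{Reflections versus $\pi$-rotations}

\begin{theorem}
\label{t-markov}
Let $Q$ be a quiver of rank $n\ge3$ with real weights and $\rk B\le2$. Then
\begin{itemize}
\item[(1)] if $Q$ is mutation-acyclic, then $C(Q)\ge0$ and $Q$ has a simplicial realization by reflections in $\S^{n-1}$, $\E^{n-1}$ or $\H^{n-1}$, according as $C(Q)<4$, $C(Q)=4$ or $C(Q)>4$;
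\item[(2)] if $Q$ is mutation-cyclic, then $C(Q)\le4$ and $Q$ has a realization by $\pi$-rotations;
\item[(3)] $Q$ is realized both by $\pi$-rotations and by reflections in a space of constant curvature (with linearly dependent vectors allowed) exactly when it is mutation-cyclic with $C(Q)=4$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) For an acyclic representative we can take $\varphi_n\le\pi$, so all terms of the sum in~\eqref{e-markov} are non-negative. The rest follows from Lemma~\ref{l-plane} and the formula for $\det A$.

(2) By Lemma~\ref{l-plane} and Theorem~\ref{t-real}, $A$ has exactly $n-2$ positive eigenvalues. So $\det A\ge0$, and $A$ is a Gram matrix of vectors in a space of signature $(n-2,2)$.

(3) All realizations have the same Gram matrix up to signs. So by (1) and (2), $Q$ is realized by $\pi$-rotations if and only if it is mutation-cyclic. It is realized in a space of constant curvature if and only if $A$ has at most one negative eigenvalue. For mutation-cyclic $Q$, this means $\det A=0$, i.e.\ $C(Q)=4$.
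\end{proof}

Thus, when $\rk B\le2$, a quiver is mutation-acyclic if and only if the symmetric matrix with $a_{ii}=2$ and $a_{ij}=-b_{ij}$ for $i<j$, in the order of the arguments $\varphi_i$, has at least $n-1$ positive eigenvalues. The following examples show that the condition on $\rk B$ cannot be dropped from Theorem~\ref{t-markov}, already for $n=4$.

\begin{example}
\label{ex-vortex}
Take an oriented triangle $1\to2\to3\to1$ with arrows from all three vertices to a vertex $4$ (a vortex in the terminology of~\cite{FN}). This is a wheel of odd defect, so it has no realization of any kind. With integer weights it is mutation-cyclic by Theorem~\ref{t-int}.

Now let $b_{23}=b_{31}=\frac12$, and let the other four weights be $1$. Mutating at $2,1,2,3$ in this order gives the acyclic quiver with
$$b_{43}=\tfrac32,\quad b_{42}=\tfrac14,\quad b_{32}=\tfrac12,\quad b_{41}=b_{21}=1,\quad b_{31}=0.$$
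So a mutation-acyclic quiver with real weights need not have a realization either.
\end{example}

\begin{example}
\label{ex-path}
The path $1\to2\to3\to4$ with weights $3,1,3$ has a realization by Theorem~\ref{t-int}. The eigenvalues of its Gram matrix are $2\pm\nu$ with $\nu^2=(19\pm\sqrt{37})/2>4$, so the signature is $(2,2)$. This acyclic quiver is realized by $\pi$-rotations, and it has no realization in a space of constant curvature.
\end{example}

\end{document}
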